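\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pt}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title{\textbf{Sharp Bounds for the Karger-Stein Algorithm\\ and the Number of Minimum $k$-cuts}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A minimum $k$-cut is a cheapest partition of an edge-weighted graph into $k$ parts. The $n$-cycle has $\binom nk$ of them, so the Karger-Stein algorithm cannot return each with probability more than $1/\binom nk$. The best known guarantee for random contraction, due to Gupta, Harris, Lee and Li, is $n^{-k}k^{-O(k^2)}$.

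We show that for all $n$ and $k$, the algorithm returns each minimum $k$-cut with probability at least $\binom nk^{-1}e^{-O(k/\ln(en/k))}$. For fixed $k$ this is $(1-o(1))/\binom nk$. We also give matching examples for the error term, which cannot be dropped for any $k\ge3$. Finally, we prove that for every $k$ and all sufficiently large $n$, the maximum number of minimum $k$-cuts in a connected $n$-vertex graph is exactly $\binom nk$.

The analysis rests on an estimate, with the optimal leading constant, for the number of vertices left by random contraction. To get it we replace the Sunflower lemma by uncrossing arguments for the cuts of weight close to $OPT/k$.
\end{abstract}

\section{Introduction}

The $k$-\textsc{Cut} problem asks for a partition of a connected edge-weighted graph $G=(V,E,w)$ on $n$ vertices into $k$ nonempty parts that cuts the least possible weight, denoted $\la_k$. Goldschmidt and Hochbaum~\cite{GH94} solved it in polynomial time for fixed $k$. Karger and Stein~\cite{KS96} then showed that contracting random edges produces any given minimum $k$-cut with probability at least about $n^{-2(k-1)}$.

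The benchmark for such results is the cycle, which has $\binom nk$ minimum $k$-cuts. For $k=2$ it is the worst case in two senses. Each minimum cut of any graph is found with probability at least $1/\binom n2$~\cite{KS96}, and no graph has more than $\binom n2$ minimum cuts~\cite{DKL76}. For larger $k$, the following is known.

\begin{enumerate}
\item Gupta, Lee and Li bounded the number of minimum $k$-cuts by $n^{(1.981+o(1))k}$~\cite{GLL19}. They then proved that the Karger-Stein algorithm finds each with probability $n^{-k}(k\ln n)^{-O(k^2\ln\ln n)}$~\cite{GLL20}.
\item Gupta, Harris, Lee and Li~\cite{GHLL22} raised this probability to $n^{-k}k^{-O(k^2)}$, for a variant that stops at $\mathrm{poly}(k)$ vertices and guesses the rest. Hence there are at most $n^kk^{O(k^2)}$ minimum $k$-cuts. To our knowledge these are the best previous bounds. Both are a factor $k^{O(k^2)}$ away from the cycle.
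\item Cong and Xu~\cite{CX26} recently found the right exponent for approximate cuts: for fixed $k$ and $\alpha$, there are $O(n^{\lceil\alpha k\rceil-1})$ many $k$-cuts of weight below $\alpha\la_k$. For minimum $k$-cuts this again gives $O_k(n^k)$. Finding just one minimum $k$-cut takes only $k^{O(k^2)}n^{k-1}\log^2n$ time, by work of Vaughn~\cite{Vau26} following Li and Vaughn~\cite{LV26}.
\end{enumerate}

Here we determine how far the worst case is from the cycle. Throughout, let
\[ \tau:=\ln(en/k)\qquad\text{and}\qquad \psi(x):=\frac1{e^x-1}\le\frac1x .\]

\begin{theorem}[Main]\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $2\le k\le n$, the Karger-Stein algorithm returns each minimum $k$-cut of $G$ with probability at least
\[ \binom nk^{-1}\exp\big(-C\,\psi(c\tau/k)\big)\ \ge\ \binom nk^{-1}e^{-O(k/\ln(en/k))}.\]
\end{theorem}

For fixed $k$ the first bound is $(1-O_k(n^{-c/k}))/\binom nk$. Since different outputs are disjoint events, we get a counting bound that holds in the whole range.

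\begin{corollary}[Number of Minimum $k$-cuts]
For all $2\le k\le n$, there are at most $\binom nke^{O(k/\ln(en/k))}\le(O(n/k))^k$ minimum $k$-cuts.
\end{corollary}

It is natural to hope that the probability is always at least $1/\binom nk$, as it is for $k=2$. This is false for every other $k$. In fact Theorem~\ref{thm:main} is best possible up to the values of $c$ and $C$.

\begin{theorem}[Tightness]\label{thm:tight}
There is an absolute constant $c>0$ such that, for all $k\ge3$ and $n\ge2k$, some $n$-vertex graph has a minimum $k$-cut that is returned with probability at most $\binom nk^{-1}\exp(-c\,\psi(4\tau/k))$.
\end{theorem}

For the number of cuts, on the other hand, the error term eventually disappears.

\begin{theorem}[Exact Count]\label{thm:exact}
For every $k\ge2$ there is $n_0(k)$ such that every connected graph with $n\ge n_0(k)$ vertices has at most $\binom nk$ minimum $k$-cuts.
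\end{theorem}

Some restriction on $n$ is needed, as $K_{2,3}$ has $15>\binom53$ minimum $3$-cuts. We do not determine the least valid $n_0(k)$.

\subsection{Our Techniques}

The Karger-Stein algorithm repeatedly contracts an edge chosen with probability proportional to its weight, until $k$ vertices remain. As in~\cite{GLL20}, we scale so that $\la_k=k$ and run it in continuous time, each edge $e$ being contracted at rate $w(e)$. A minimum $k$-cut survives until time $t$ with probability $e^{-kt}$. In the cycle about $ne^{-t}$ vertices are left at that time, and roughly speaking we prove:
\begin{quote}
$(\star)$ In every graph, at most $(1+e^{-\Omega(t)})\,ne^{-t}+O(k)$ vertices are expected to remain at a large time $t$.
\end{quote}
The constant in front of $ne^{-t}$ is raised to the power $k$ in the end, so it matters that it tends to $1$. Two very different graphs show that it cannot be smaller. In the cycle, the remaining vertices are long intervals of degree $2$. In the clique with $1\ll k\ll n$, they are singletons of degree close to $1$.

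\subsubsection{Algorithmic Analysis.}
We treat these two behaviors separately. Suppose first that no set of intermediate size has a small boundary, as in the clique. We show that after a short time nearly all remaining vertices are small sets of degree close to $1$. They lie in subgraphs that keep shrinking at rate almost $1$. Contracting these subgraphs leaves a much smaller graph, on which we recurse.

If some set of intermediate size does have a small boundary, as in the cycle, we contract most of it deterministically. This changes the expected number of vertices at time $t$ by only $(1+o(1))e^{-t}$ for each vertex removed.

A correlation inequality turns $(\star)$ into a probability bound with negligible loss. The error term of Theorem~\ref{thm:main} comes from the last $O(k)$ vertices.

\subsubsection{Extremal Results.}
The proofs in~\cite{GLL20,GHLL22} count the cuts of weight below $2$ with the Sunflower lemma, which costs a factor $k^{O(k)}$. We only need cuts of weight at most $1.001$, though also inside induced subgraphs. After some cleaning they do not cross, so they form a tree. Such a tree can have twice as many edges as the graph has vertices. We show that any surplus forces some cuts to be heavier than $1$, by enough to compensate.

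The cleaning step is close to a lemma of Cong and Xu~\cite{CX26}, who split a set with boundary below $2$ into few well-connected pieces. They too recurse on whether a large set with small boundary exists.

For Theorem~\ref{thm:exact} we keep track of the slack in these estimates. A graph with $\binom nk$ minimum $k$-cuts must consist mostly of paths of edges of weight close to $1$, and we count the cuts of such a graph directly.

\subsection{Preliminaries}

We write $|H|$ and $\cc(H)$ for the numbers of vertices and components of a graph $H$. For a vertex set or partition $P$, let $\pt P$ be the set of edges it cuts; for a partition, $w(P):=w(\pt P)$. The graph $H/P$ is obtained by identifying the vertices of each part. A \emph{cut} is a partition into two parts. Until Section~\ref{sec:exact} all hidden constants are absolute. The letter $c$ is a small positive constant and $t_0$ a large one, and we adjust both as needed.

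We always scale $G$ so that $\la_k=k$. Then every partition $P$ of $V$ into $k+j$ parts, $j\ge0$, satisfies
\begin{equation}\label{eq:ks}
w(P)\ \ge\ \frac{(k+j)^2}{k+2j}\ =\ k+\frac{j^2}{k+2j}\ \ge\ \frac{|P|}2 .
\end{equation}
This is the argument of~\cite{KS96}: merging $j+1$ random parts gives a $k$-cut, and each edge of $\pt P$ becomes uncut with probability at least $j^2/(k+j)^2$.

Each edge $e$ of a graph $H$ \emph{rings} at the times of an independent Poisson process of rate $w(e)$. The \emph{clusters} at time $t$ are the components formed by the edges that have rung, and $N_H(t)$ is their number. Put
\[ f(H,t):=\E N_H(t)-\cc(H).\]
Call $H$ \emph{$\gamma$-strong} if every partition $P$ of a component of $H$ has $w(P)\ge\gamma(|P|-1)$.

\begin{fact}\label{fact}
Let $\gamma>0$.
\begin{enumerate}
\item[(a)] If $w(P)\ge\gamma(|P|-a)$ for all partitions $P$ of $V(H)$, then $\E N_H(t)\le a+(|H|-a)e^{-\gamma t}$. In particular, $f(H,t)\le(|H|-\cc(H))e^{-\gamma t}$ if $H$ is $\gamma$-strong.
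\item[(b)] For a fixed partition $P$, deleting edges from $H$ does not decrease $N_H(t)-N_{H/P}(t)$.
\item[(c)] If $P$ maximizes $\gamma|P|-w(P)$ among the refinements of some partition, then its parts induce connected $\gamma$-strong graphs.
\end{enumerate}
\end{fact}
\begin{proof}
The partition $P$ into clusters loses a part at rate $w(P)$, so $\frac d{dt}\E N_H\le-\gamma(\E N_H-a)$, which gives (a). Part (b) is submodularity of the graphic rank function. For (c), a violating partition of a part would improve $P$.
\end{proof}

We use two more standard tools. \emph{Harris's inequality}~\cite{Har60} says that two events that are preserved by adding rings are positively correlated. Two cuts \emph{cross} if their common refinement has four parts, and a family of pairwise non-crossing cuts has a \emph{tree representation}~\cite{EG77}. This is a tree whose nodes hold disjoint \emph{blocks} covering the vertices, and whose edges correspond bijectively to the cuts in the natural way. Only nodes of degree at least three can have empty blocks.

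\section{Random Graph Process}\label{sec:process}

This section proves Theorem~\ref{thm:main}, apart from two statements about cuts (Lemma~\ref{lem:laminar} and Theorem~\ref{thm:reduce}) whose proofs are in Section~\ref{sec:cuts}.

We begin by deleting edges of total weight $O(k)$, including the target cut. The deleted weight is recorded as a charge on the vertices.

\begin{definition}
Let $J$ be a graph with nonnegative vertex charges $\mu$ of total $b$. For disjoint nonempty vertex sets, let
\[ d(A_1,\dots,A_p):=w(\pt A_1\cup\dots\cup\pt A_p)+\mu(A_1\cup\dots\cup A_p).\]
For an integer $\ell\ge2$, we call $J$ an \emph{$\ell$-instance} if it is $\frac14$-strong and
\begin{equation}\label{eq:cond}
d(A_1,\dots,A_p)\ge p\quad\text{for all }p\le\ell,\qquad d(A_1,\dots,A_\ell)\ge\ell+1 .
\end{equation}
\end{definition}

In an $\ell$-instance $d(A)\ge1$ for all nonempty $A$, and so $b\ge1$. Among any disjoint sets, fewer than $\ell$ have $d(A)<1+1/\ell$. A \emph{quotient} of $J$ is obtained by identifying vertices within components and adding their charges. It is again an $\ell$-instance, with the same $b$.

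\begin{lemma}\label{lem:instance}
Every minimum $k$-cut $K$ of $G$ has a refinement $\cQ$ with at most $8k$ parts, each connected, such that $J:=G-\pt\cQ$ is an $\ell$-instance for some $\ell\le k$ and some charges with $b\le10k$. Moreover, $d(\{v\})$ is at least the weighted degree of $v$ in $G$.
\end{lemma}
\begin{proof}
Let $j\in\{1,\dots,k\}$ minimize $\la_j-j$. Since $\la_1=0$, we have $\la_j\le j-1$ and $j<k$. Let $P_0$ be a minimum $j$-cut and $\ell:=k-j$. The common refinement of $P_0$ and $K$ has weight at most $2k$. Among its refinements, let $\cQ$ maximize $|\cQ|/4-w(\cQ)$. By~\eqref{eq:ks}, $|\cQ|/2\le w(\cQ)\le|\cQ|/4+2k$, so $|\cQ|\le8k$ and $w(\cQ)\le4k$. By Fact~\ref{fact}(c) the parts are connected and $J$ is $\frac14$-strong. Charge each vertex the weight of its edges in $\pt\cQ$, and charge one vertex in each part of $P_0$ an extra $2$. Then $b\le10k$.

Take disjoint sets $A_1,\dots,A_p$ with $p\le\ell$, whose union contains exactly $q$ parts of $P_0$. Together with what is left of the other parts of $P_0$, they form a partition into $p+j-q\le k$ parts. Hence
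\[ d(A_1,\dots,A_p)\ge\la_{p+j-q}-\la_j+2q\ge p+q .\]
If $p=\ell$ and $q=0$, the middle expression is $k-\la_j\ge\ell+1$. This proves~\eqref{eq:cond}. Finally, if $\ell=1$, then $2d(A,B)=d(A)+d(B)+d(A\cup B)\ge6$, so~\eqref{eq:cond} also holds with $\ell=2$.
\end{proof}

The precise form of $(\star)$ is as follows. Its constants do not depend on $\ell$.

\begin{theorem}[Expectation]\label{thm:expect}
Every $\ell$-instance satisfies $f(J,t)\le(1+e^{-ct})\,|J|e^{-t}+be^{-ct}$ for $t\ge t_0$.
\end{theorem}

The proof uses the following parameters, where $\delta>0$ is a sufficiently small absolute constant and $t_0$ is large in terms of $\delta$:
\[ \eps:=10^{-3},\quad z:=\lceil e^{\delta t}\rceil,\quad \eta:=1/z,\quad s:=\lceil(200/\eps)\ln z\rceil,\quad L:=z^3,\quad L':=e^{2s}.\]
Set $D:=48$ if $\ell\ge400$, and $D:=2+\eps$ if $\ell<400$. A set $S$ is \emph{reducible} if $L\le|S|\le L'$ and $d(S)\le D$. We can now state the two results of Section~\ref{sec:cuts}.

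\begin{lemma}\label{lem:laminar}
In an $\ell$-instance, the nonempty sets $A$ with $d(A)\le1+\eps$ form a laminar family, and the sum of $2-d(A)$ over this family is at most $|J|$.
\end{lemma}

\begin{theorem}[Reduction]\label{thm:reduce}
Let $\ell\le z$ and $\eps t/9\le u\le t$. An $\ell$-instance $J$ with a reducible set has a quotient $J'$ with fewer vertices such that
\[ f(J,u)\le f(J',u)+(1+O(t/z))\,(|J|-|J'|)\,e^{-u}.\]
\end{theorem}

\subsection{Expectation}

We first show that small clusters with a heavy boundary are rare.

\begin{lemma}\label{lem:small}
Let $H$ be $\frac14$-strong, $m\ge1$ and $1\le x\le2$. At any time $u$, the expected number of clusters $A$ with $|A|\le m$ and $w(\pt A)\ge x$ is at most $15\,|H|\,m^8(u+1)^{20}e^{-xu}$.
\end{lemma}
\begin{proof}
Put $u_0:=4\ln m$ and $y:=(u+1)^{10}e^{u_0+1-u}$. It suffices to prove the bound $2y^x|H|$. This is trivial if $y>1$, so assume $y\le1$, and hence $u\ge u_0+1$.

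Fix a connected set $A$ with $|A|\le m$ and $a:=w(\pt A)\ge x$, and let $g(u):=\Pr[N_{H[A]}(u)=1]$. A partition $P$ of $H[A]$ has $w(P)\ge|P|/4-a$, as we see by adding the rest of the component of $A$ as one more part. By Fact~\ref{fact}(a), $\E N_{H[A]}(u_0)\le4a+1\le5a$. By the inequalities of Markov and Harris, with probability at least $g(u)/2$ we have both $N_{H[A]}(u_0)\le10a$ and $N_{H[A]}(u)=1$. In that event, at most $10a$ of the rings after time $u_0$ are needed to connect $A$.

Now keep each ring in $(u_0,u]$ independently with probability $1/(u-u_0)$. The resulting set of rung edges is distributed as at time $u_0+1$, so $g(u_0+1)\ge(u+1)^{-10a}g(u)/2$. Therefore
\[ \Pr[A\text{ is a cluster at time }u]=g(u)e^{-au}\le2y^a\Pr[A\text{ is a cluster at time }u_0+1].\]
Use $y^a\le y^x$ and sum over $A$.
\end{proof}

The next lemma handles the instances to which Theorem~\ref{thm:reduce} does not apply.

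\begin{lemma}\label{lem:gap}
Let $\ell\le z$ and $s\le u\le t$, and let $J$ be an $\ell$-instance on $n$ vertices with no reducible set. Then $J$ has a random quotient $J'$ with $\E|J'|\le ne^{-(1+\eps/4)s}+z^{27}b$ and
\[ f(J,u)\le\E f(J',u-s)+(1+O(t/z))\,ne^{-u}+2z^{27}be^{-(u-s)}.\]
\end{lemma}
\begin{proof}
If $\ell\ge400$, call a set $A$ \emph{light} when $|A|<L$, $d(A)\le1+\eps$ and $\mu(A)\le\eta$. If $\ell<400$, no set is light. Clusters that are not light are \emph{ordinary}. At an integer time $j\le s$, let $Z_j$ and $Y_j$ count the light and the ordinary clusters. Let $R_j$ count the ordinary clusters with fewer than $L$ vertices, and let $U_j$ be the total weight between distinct light clusters. Write $\gamma:=1+\eps/2$.

\emph{Step 1: small clusters.} We have $e^{-sy}\le1-y$ for $0\le y\le\eps$, so Lemma~\ref{lem:laminar} gives
\begin{equation}\label{eq:Z}
\E Z_s\le\sum_{A\text{ light}}e^{-s(d(A)-\eta)}\le ne^{-(1-\eta)s}.
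\end{equation}
By the same lemma there are at most $2n$ light sets, and each vertex lies in at most $L$ of them. Two disjoint light sets have $w(\pt A\cup\pt B)\ge2-2\eta$ by~\eqref{eq:cond}. Hence $\E U_j=O(nL)e^{-(2-2\eta)j}$.

Of the clusters counted by $R_j$, at most $bz$ have charge above $\eta$. Among the others, $d(A)\le1+\eps$ is possible only if $\ell<400$, and then for fewer than $\ell$ clusters because $\eps<1/\ell$. The rest have $w(\pt A)\ge\gamma$ and are covered by Lemma~\ref{lem:small}. Thus $a_j:=R_j+U_j+n/L'+b$ satisfies
\begin{equation}\label{eq:a}
\E a_j\le z^{25}(ne^{-\gamma j}+b).
\end{equation}

\emph{Step 2: ordinary clusters.} Condition on the clusters at time $j<s$. Define a graph $M$ on the ordinary clusters, with weights
\[ w_M(X,X'):=w(X,X')+\frac13\sum_{\text{light clusters }A}w(A,X)\,w(A,X').\]
We claim that
\begin{equation}\label{eq:mesh}
\E Y_{j+1}\le\E N_M(1)+U_j .
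\end{equation}
An ordinary cluster at time $j+1$ that contains no vertex of $M$ must contain a new ring between two light clusters. We expect at most $U_j$ of these.

To count the others, form a random graph on $V(M)$ from the rings in $(j,j+1]$. Join $X$ and $X'$ if an edge between them rings. Also let a light cluster $A$ contribute the edge $XX'$ if its edges to ordinary clusters ring exactly twice, once to $X$ and once to $X'$. This has probability at least $e^{-1-\eps}w(A,X)w(A,X')\ge\frac13w(A,X)w(A,X')$. Each $A$ contributes at most one edge, independently of the rest of the graph.

Replace the contribution of one $A$ by independent Poisson edges with means $\frac13w(A,X)w(A,X')$, and condition on all other edges. Consider the sum of these means over the pairs $X,X'$ in different components. The true contribution lowers the expected number of components by at least this sum, and the replacement lowers it by at most this sum. After all replacements we have the process on $M$ at time $1$, which proves~\eqref{eq:mesh}.

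Next let $P$ be a partition of $V(M)$. Extend it to a partition $\widehat P$ of $V(J)$ as follows. If a light cluster sends weights $x_1\ge x_2\ge\cdots$ to the parts of $P$, with sum $x$, add it to the first part. This cuts weight $x-x_1$ between it and the ordinary clusters, while it contributes $\frac16(x^2-\sum_ix_i^2)\ge\frac16x(x-x_1)$ to $w_M(P)$. If $x<\frac12$, the cluster sends weight at least $\frac12-\eta\ge x/2$ to other light clusters, so these values of $x$ sum to at most $4U_j$. Altogether
\[ w(\widehat P)\le12\,w_M(P)+5U_j .\]
At most $R_j$ parts of $\widehat P$ have fewer than $L$ vertices, and at most $n/L'$ have more than $L'$. No part is reducible, so
\[ D\,(|P|-R_j-n/L')\le\sum_{S\in\widehat P}d(S)=2w(\widehat P)+b .\]
If $\ell\ge400$ then $D=48$. If $\ell<400$ then $D=2\gamma$ and $w(\widehat P)=w_M(P)$. In both cases it follows that $w_M(P)\ge\gamma(|P|-a_j)$.

By Fact~\ref{fact}(a) and~\eqref{eq:mesh}, removing the conditioning, $\E Y_{j+1}\le e^{-\gamma}\E Y_j+2\E a_j$. With~\eqref{eq:a} this yields
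\begin{equation}\label{eq:Y}
\E[Y_s+U_s]=O(sz^{25})\,(ne^{-\gamma s}+b).
\end{equation}

\emph{Step 3: the quotient.} Let $H$ be obtained from $J$ by contracting the clusters at time $s$. Let $P$ be a partition of $V(H)$ maximizing $(1-2\eta)|P|-w(P)$, and put $J':=H/P$. The Markov property gives $f(J,u)=\E f(H,u-s)$. The parts of $P$ are connected and $(1-2\eta)$-strong, so Fact~\ref{fact} gives
\begin{equation}\label{eq:gap}
f(J,u)\le\E f(J',u-s)+e^{-(1-2\eta)(u-s)}\,\E[Z_s+Y_s].
\end{equation}
Suppose that $y$ parts of $P$ are single light clusters. At most $Y_s$ parts contain an ordinary cluster. Each remaining part contains weight at least $\frac12$ between light clusters, so $|P|\le y+Y_s+2U_s$. Comparing $P$ with the one-part partition gives
\[ (1-\eta)y-U_s\le w(P)\le(1-2\eta)(y+Y_s+2U_s).\]
Thus $\eta y\le Y_s+3U_s$ and $|J'|=O(z)(Y_s+U_s)$. Since $e^{\eps s/4}\ge z^{50}$, both claims follow from~\eqref{eq:Z}, \eqref{eq:Y} and~\eqref{eq:gap}.
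\end{proof}

\subsection{Recursion}\label{sec:recur}

\begin{proof}[Proof of Theorem~\ref{thm:expect}]
Let $n:=|J|$. If $\ell\le z$, put $J_0:=J$ and $u_0:=t$. Otherwise multiply all weights and charges by $1+1/z$ to get a $z$-instance $J_0$, and put $u_0:=t/(1+1/z)$. In either case $f(J,t)=f(J_0,u_0)$ and $e^{-u_0}=(1+O(t/z))e^{-t}$.

Let $r:=\lfloor(1-\eps/8)u_0/s\rfloor$ and $u_i:=u_0-is$. Then $u_r\ge\eps t/9$, and $(1+\eps/4)rs\ge(1+\eps/16)t$ because $\delta$ is small. In round $i=0,\dots,r-1$, start from $J_i$ and apply Theorem~\ref{thm:reduce} with $u=u_i$ until no reducible set is left. Then apply Lemma~\ref{lem:gap} to obtain $J_{i+1}$. The first step pays for the vertices it removes and the second for those that remain, so given $J_i$,
\[ f(J_i,u_i)\le\E f(J_{i+1},u_{i+1})+(1+O(t/z))\,|J_i|e^{-u_i}+O(z^{27})\,be^{-u_r}.\]
By induction, $\E|J_i|\le ne^{-(1+\eps/4)is}+O(z^{27})b$. By Fact~\ref{fact}(a), $f(J_r,u_r)\le|J_r|e^{-u_r/4}$. Summing over the rounds,
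\[ f(J,t)\le(1+O(t/z))\,ne^{-t}\sum_{i\ge0}e^{-\eps is/4}+ne^{-(1+\eps/16)t}+O(tz^{27})\,be^{-\eps t/36}.\]
The series is $1+O(1/z)$, and the theorem follows for small $\delta$.
\end{proof}

\subsection{From Expectation to Probability}

\begin{lemma}\label{lem:harris}
If $J$ is $\frac14$-strong and $t\ge t_0$, then $\Pr[N_J(t)=\cc(J)]\ge\exp(-(1+e^{-t/5})f(J,t))$.
\end{lemma}
\begin{proof}
We use induction on $m:=|J|-\cc(J)$, the case $m=0$ being trivial. Let $\rho(e)$ be the probability that the ends of $e$ are in different clusters at time $t$. The sum $\sum_ew(e)\rho(e)$ equals $-\frac d{dt}f(J,t)$ and is nonincreasing in $t$. It is therefore at most $f(J,t-1)\le me^{-(t-1)/4}$. The total weight of $J$ is at least $m/4$, so some edge has $\rho(e)\le4e^{-(t-1)/4}$.

For this edge, $f(J,t)=f(J/e,t)+\rho(e)$. By Harris's inequality,
\[ \Pr[N_J(t)=\cc(J)]\ge(1-\rho(e))\Pr[N_{J/e}(t)=\cc(J)].\]
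Since $1-\rho(e)\ge\exp(-(1+e^{-t/5})\rho(e))$, the induction goes through.
\end{proof}

The last $O(k)$ contractions are controlled by the following estimate, proved in the appendix.

\begin{claim}\label{clm:sum}
If $E_1,E_2,\dots$ are independent exponential variables of mean $1$, then for all $x>0$ we have $\Pr[\sum_jE_j/j^2\le x]\ge\exp(-O(\psi(x/2)))$.
\end{claim}

We also note that $k(e^{y/k}-1)\le e^y-1$ for $y>0$ by convexity, and so
\begin{equation}\label{eq:psi}
ke^{-y}\le\psi(y/k).
\end{equation}
For a minimum $k$-cut $K$, let $T_K$ be the first time at which $G-\pt K$ has just $k$ clusters.

\begin{corollary}\label{cor:time}
For $t\ge t_0$, we have $\Pr[T_K\le t]\ge\exp\big(-(1+e^{-ct})\,ne^{-t}-O(\psi(ct/k))\big)$.
\end{corollary}
\begin{proof}
Take $\cQ$ and $J$ from Lemma~\ref{lem:instance}, and let $H:=(G-\pt K)/\cQ$. The events $N_J(t)=\cc(J)$ and $N_H(t)=k$ depend on disjoint sets of edges, and together they imply $T_K\le t$. While $H$ has $k+j$ clusters, they merge at rate at least $j^2/(k+2j)\ge j^2/(15k)$ by~\eqref{eq:ks}. So the time at which $H$ reaches $k$ clusters is stochastically at most $15k\sum_jE_j/j^2$. Lemma~\ref{lem:harris} and Claim~\ref{clm:sum} give
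\begin{equation}\label{eq:time}
\Pr[T_K\le t]\ge\exp\Big(-(1+e^{-t/5})f(J,t)-O\big(\psi\big(\tfrac t{30k}\big)\big)\Big).
\end{equation}
Now apply Theorem~\ref{thm:expect}, and use~\eqref{eq:psi} for the term $be^{-ct}\le10ke^{-ct}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\tau<2t_0$, so $n=O(k)$. By~\eqref{eq:ks}, the contraction made when $k+j$ vertices remain avoids $\pt K$ with probability at least $j^2/(k+j)^2$. Hence $K$ is returned with probability at least $\binom nk^{-2}\ge e^{-O(k)}$. This suffices, since $\psi(c\tau/k)=\Omega(k)$ by~\eqref{eq:psi}.

Now let $\tau\ge2t_0$. The algorithm returns $K$ exactly when $T_K$ precedes the first ring in $\pt K$. That ring is independent of $T_K$ and arrives at rate $k$. Put $n':=(1+e^{-c\tau/2})n$. By Corollary~\ref{cor:time}, the probability is at least $\exp(-O(\psi(\frac{c\tau}{2k})))$ times
\begin{equation}\label{eq:int}
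\int_{\tau/2}^\infty ke^{-kt}\exp(-n'e^{-t})\,dt=\frac{k!}{(n')^k}\Pr\big[E_1+\dots+E_k\le n'e^{-\tau/2}\big]\ge\frac{k!}{(n')^k}\Big(1-\frac{ke^{\tau/2}}{n'}\Big).
\end{equation}
Here we substituted $y=n'e^{-t}$ and used Markov's inequality. We have $k/n=e^{1-\tau}$ and $k!\binom nk\ge(n-k)^k$, so the right side is at least $\binom nk^{-1}\exp(-O(ke^{-c\tau/2}))$. Inequality~\eqref{eq:psi} finishes the proof.
\end{proof}

\section{Cuts and Trees}\label{sec:cuts}

We now prove the two statements that were assumed above.

\subsection{Sets with Boundary Close to One}

\begin{proof}[Proof of Lemma~\ref{lem:laminar}]
By~\eqref{eq:cond}, any three disjoint nonempty sets have $d\ge3$; when $\ell=2$, two of them already do. If two members $A,B$ of the family were neither nested nor disjoint, we would get $d(A\cap B,A\sm B,B\sm A)\le d(A)+d(B)<3$. So the family is laminar.

At most $|J|$ members contain a vertex that lies in none of their children. Any other member $A$ is the union of its children $A_1,\dots,A_q$, where $q\ge2$, and
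\[ 2d(A_1,\dots,A_q)=d(A)+\sum_id(A_i)\le(q+1)(1+\eps)<2q .\]
By~\eqref{eq:cond} this forces $q>\ell$, and then $\sum_i(d(A_i)-1)\ge1$. Each set has at most one parent. Hence the family has at most $|J|+\sum_A(d(A)-1)$ members, which is the claim.
\end{proof}

\subsection{Cleaning a Reducible Set}

\begin{lemma}\label{lem:clean}
Let $q_0:=\ell/2$ if $\ell\ge400$, and $q_0:=4$ otherwise. Every nonempty set $S$ with $d(S)\le D$ has a subset $F$ with $|F|\ge|S|/400$ and $d(F)=O(1)$, such that every partition of $J[F]$ into $q\le q_0$ parts has weight at least $0.76(q-1)$.
\end{lemma}
\begin{proof}
Choose a partition $P$ of $J[S]$ that maximizes $0.76|P|-w(P)$, allowing at most $\ell$ parts if $\ell\ge400$ and at most $\ell+2$ parts otherwise. With $p:=|P|$, we have $w(P)\le0.76(p-1)$.

If $\ell\ge400$, then~\eqref{eq:cond} gives $p\le w(P)+48$, so $p\le200\le\ell/2$.

If $\ell<400$, we claim that $p\le\ell-1$. Otherwise $p=\ell+i$ with $i\in\{0,1,2\}$. Applying~\eqref{eq:cond} to $\ell$ random parts gives
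\[ \ell+1\le\frac\ell p\,d(S)+\frac{\ell(2p-\ell-1)}{p(p-1)}\,w(P)\le\frac\ell p\big(2+\eps+0.76(2p-\ell-1)\big).\]
This rearranges to $0.24\ell^2-(0.241+0.52i)\ell+i\le0$. For $i=0$ that fails because $\ell\ge2$. For $i=1,2$ it fails because the discriminant is negative.

In both cases $p\le400$, and splitting one part into at most $q_0$ pieces gives another allowed partition. So we can take $F$ to be a largest part, and $d(F)\le D+w(P)=O(1)$.
\end{proof}

\subsection{Contracting a Reducible Set}\label{sec:reduce}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
Apply Lemma~\ref{lem:clean} to the reducible set and put $H:=J[F]$. Every cut of $H$ has weight at least $0.76$, so $H$ is connected and $\frac14$-strong. Let $\mu_F(v)$ be $\mu(v)$ plus the weight from $v$ to $V(J)\sm F$. Then $\mu_F(F)=O(1)$, and on subsets of $F$ the function $d$ can be computed in $H$ with charges $\mu_F$.

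Call a cut of $H$ \emph{thin} if its weight is at most $1+\eps$, and \emph{deficient} if its weight is below $1-\eta$. Thin cuts do not cross, because $2(1+\eps)<3\cdot0.76$.

\emph{Deficient cuts.} Consider their tree representation. By~\eqref{eq:cond}, each leaf has charge more than $\eta$, so there are $O(z)$ leaves. The edges leaving the blocks of $\ell$ consecutive degree-two nodes are covered by $\ell+1$ deficient cuts, so these blocks also have total charge more than $\eta$. The tree thus splits into $O(z)$ paths with inner nodes of degree two, and these contain only $O(z)$ disjoint runs of $\ell$ inner nodes. So it has $O(\ell z)=O(z^2)$ nodes.

Let $\cX$ be the partition of $F$ into the nonempty blocks of this tree, and form $J'$ from $J$ by identifying each of them. As $|F|\ge z^3/400$, we have $|J|-|J'|=|F|-O(z^2)=(1-O(1/z))|F|$.

\emph{Thin cuts.} Let $\cT$ be the tree representation of all thin cuts. Say it has $m$ nonempty nodes, $m_0$ empty nodes and $\Lambda$ leaves. Let $\mathcal B$ be the family of thin cuts that are not deficient, and set
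\[ \sigma(B):=1-e^{-u(w(B)-1+\eta)}\ge0\quad(B\in\mathcal B),\qquad \sigma:=\sum_{B\in\mathcal B}\sigma(B),\qquad \Delta:=|F|-m+\frac\sigma2\ge0 .\]
We claim that
\begin{equation}\label{eq:leaves}
\Lambda\le\ell\sigma/6+O(z)\qquad\text{and}\qquad m_0\le\sigma/2+O(z).
\end{equation}
All but $O(z)$ leaf blocks $A$ have $\mu_F(A)\le\eta$ and $d(A)\ge1+1/\ell$. The cut of such a leaf has weight at least $1+1/\ell-\eta$. If $\ell<400$ this exceeds $1+\eps$, so $m_0\le\Lambda=O(z)$.

If $\ell\ge400$, such a cut has $\sigma(B)\ge1-e^{-u/\ell}\ge6/\ell$, which gives the first bound. An empty node of degree $q\ge3$ yields a partition of $H$ into $q$ parts of weight at most $q(1+\eps)/2<0.76(q-1)$. Thus $q>\ell/2$, and $m_0\le\Lambda/(\ell/2-2)\le3\Lambda/\ell$. This proves~\eqref{eq:leaves}.

Since $|\mathcal B|\le m+m_0$, we conclude that
\[ \sum_{B\in\mathcal B}e^{-uw(B)}=e^{-(1-\eta)u}(|\mathcal B|-\sigma)\le e^{-(1-\eta)u}\big(|F|-\Delta+O(z)\big).\]

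\emph{The cost of contracting.} At time $u$, the unions of clusters of $H$, taken up to complement, form a vector space over $\mathbb F_2$ of dimension $N_H(u)-1$. It is spanned by the clusters. The elements that are also unions of parts of $\cX$ form a subspace of dimension $N_{H/\cX}(u)-1$, and this subspace contains every cluster whose cut is deficient. So $N_H(u)-N_{H/\cX}(u)$ is at most the number of cuts in $\mathcal B$ without a ring, plus the number of clusters with boundary weight above $1+\eps$.

By Lemma~\ref{lem:small}, the last number has expectation at most $15(L')^9(u+1)^{20}e^{-(1+\eps)u}$. This is at most $e^{-u}$, since $u\ge\eps t/9$ and $\delta$ is small. Fact~\ref{fact}(b) now gives
\begin{equation}\label{eq:slack}
f(J,u)-f(J',u)\le\E[N_H(u)-N_{H/\cX}(u)]\le\big((1+O(t/z))(|J|-|J'|)-\Delta\big)e^{-u}.
\end{equation}
The theorem follows because $\Delta\ge0$.
\end{proof}

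\section{Graphs Worse Than the Cycle}

In the examples, one part of the minimum $k$-cut is a long path, and another is held together only by edges of weight $O(1/k)$.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $h:=\max\{1,\lfloor k/(200\tau)\rfloor\}$ and
\[ g(i):=\sum_{j=1}^i(k+h+1-j)-1,\qquad x:=\frac k{g(k)}=\frac1{h+(k+1)/2-1/k}.\]
Note that $2x\le\min\{3/4,\,4/k\}$. Let $Q$ consist of a set $B$ of $h+1$ vertices, two vertices $a,a'$, and $k-2$ further vertices. Join each pair inside $B$ by an edge of weight $2x$, and every other pair except $aa'$ by an edge of weight $x$. To obtain $G$, connect $a$ to $a'$ by a new path of $n-k-h$ unit edges. Let the parts of $K$ be $B$, the path, and $k-2$ singletons. Then $w(K)=xg(k)=k$.

\emph{The cut $K$ is minimum.} The function $g$ is concave, $xg(1)\ge1$ and $xg(k)=k$. So for $1\le i\le k$, a partition of $Q$ into $i+1$ parts has weight at least $xg(i)\ge i$. If a $k$-cut contains $i\ge1$ path edges, at most $i-1$ of its parts miss $Q$, and its weight is at least $i+(k-i)$. If it contains none, contract the path. This leaves $k+h$ vertices and weights at most $2x$. A $k$-cut then has at most $\binom{h+1}2$ uncut pairs, so it is no lighter than $K$.

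\emph{Its probability.} View the time $\xi$ of the first ring in $\pt K$ as the minimum of $k$ unit exponentials. All path edges ring before $\xi$ with probability $\binom{n-h}k^{-1}$. Conditioned on this, $\xi$ is the $k$th largest of $n-h$ unit exponentials, which is distributed as $\sum_{i=k}^{n-h}E_i/i$. Note that $\sum_{i=k}^n1/i\le\tau$. Let $p$ be the conditional probability that the edges inside $B$ connect it by time $\xi$. We must bound $R:=p\binom nk/\binom{n-h}k$.

Suppose $\tau\le k/200$. Then $\E e^{h\xi/\tau}=\prod_i(1-\frac h{\tau i})^{-1}\le e^{2h}$, and $y\le e^{y-1}$ gives $\E\xi^h\le(e\tau)^h$. A union bound over the spanning trees of $B$ shows that
\[ p\le(h+1)^{h-1}(2x)^h\,\E\xi^h\le(8eh\tau/k)^h\le(e/25)^h.\]
Since $n\ge2k$, we have $\binom nk/\binom{n-h}k\le3^h$. Thus $R\le e^{-h}$, and $h\ge k/(400\tau)=\Omega(\psi(4\tau/k))$.

Suppose instead $\tau>k/200$, so $h=1$. Let $\pi(y):=\E e^{-y\xi}=\prod_{i=k}^{n-1}\frac i{i+y}$, and note that $\pi(1)=k/n$. Then
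\[ R=\frac{1-\pi(2x)}{1-\pi(1)}\le1-(\pi(2x)-\pi(1)).\]
From $2x\le3/4$ and $n\ge2k$ we get $\pi(1)\le e^{-1/8}\pi(2x)$. Also $\pi(2x)\ge e^{-4\tau/k}$, which is $\Omega(\psi(4\tau/k))$ in this range.
\end{proof}

\section{The Exact Number of Minimum $k$-cuts}\label{sec:exact}

In this section $k$ is fixed, $\theta>0$ is small in terms of $k$, and $n$ is large in terms of both. Hidden constants may depend on $k$ but not on $\theta$.

\subsection{Stability}

Call an edge of $G$ \emph{plain} if it is the first edge of a path $v_0v_1\cdots v_k$ whose edges have weight at least $1-\theta$ and whose vertices have weighted degree at most $2+\theta$. All edges of such a path have weight $1\pm O(\theta)$.

\begin{lemma}\label{lem:stable}
There is $\kappa>0$, depending only on $k$, with the following property. If some minimum $k$-cut $K$ is returned with probability at most $1/\binom nk$, then $G$ contains a forest of at least $n-n^{1-2\kappa}$ plain edges.
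\end{lemma}
\begin{proof}
Let a largest forest of plain edges have $n-\nu$ edges, and take $J$ from Lemma~\ref{lem:instance}. Let $t$ be large in terms of $k$ and $\theta$, and consider round $0$ of Section~\ref{sec:recur}. Here $\ell\le k\le z$, so $u_0=t$. Suppose that the reductions in this round use sets $F_1,F_2,\dots$, with values $\Delta_1,\Delta_2,\dots$ in~\eqref{eq:slack}, and leave $\tilde n$ vertices.

Fewer than $\ell$ clusters have $d(A)<1+1/\ell$. So in this round~\eqref{eq:Z} improves to
\[ \E Z_s\le\ell+2\tilde ne^{-(1+1/\ell-\eta)s}\le\ell+\tilde ne^{-s}/2 .\]
Keeping this saving and those in~\eqref{eq:slack}, the proof of Theorem~\ref{thm:expect} gives
\begin{equation}\label{eq:saving}
f(J,t)\le\Big((1+e^{-ct})n-\tilde n/2-\sum_i\Delta_i\Big)e^{-t}+O(e^{-ct}).
\end{equation}

We next show that $\nu=O(\tilde n+\sum_i\Delta_i+n/z)$. Call the $O(z^2)$ vertices that replace $F_i$ \emph{new}, even those that come from singleton blocks. There are $O(n/z^3)$ reductions, so there are $O(n/z)$ new vertices. Each vertex, original or new, belongs to at most one $F_i$.

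Put $\theta':=\theta/(3k)\ge\eta$. A node of the tree $\cT$ of $F_i$ is \emph{clean} if it has degree two, both its cuts have weight at most $1+\theta'$, and its block is a single original vertex $v$ with $\mu_{F_i}(v)\le\eta$. A thin cut heavier than $1+\theta'$ has $\sigma(B)\ge\frac12$, and at most $\Delta_i$ blocks have two or more vertices. With~\eqref{eq:leaves}, this shows that $O(\Delta_i+z+n_i)$ nodes are not clean, where $n_i$ counts the new vertices in $F_i$. Hence there are $|F_i|-O(\Delta_i+z+n_i)$ clean nodes, and they form $O(\Delta_i+z+n_i)$ paths in $\cT$.

Take $\ell$ consecutive clean nodes, and let $v,v'$ be the vertices of two adjacent ones. Every edge of the cut between them, other than $vv'$, also lies in one of the two neighboring cuts. So~\eqref{eq:cond} gives
\[ \ell+1\le w(vv')+\ell(1+\theta')+\ell\eta,\]
and $w(vv')\ge1-\theta$. Also, $v$ has degree at most $2(1+\theta')+\eta\le2+\theta$ in $G$. Thus a path of $q$ clean nodes supplies at least $q-k$ plain edges, and all these edges form a forest. Since $\sum_i|F_i|\ge n-\tilde n$, the bound on $\nu$ follows.

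By~\eqref{eq:time} and~\eqref{eq:saving}, there are therefore $c_1,c_2\in(0,\frac12)$, depending only on $k$, such that for all $t\ge\tau/2$,
\[ \Pr[T_K\le t]\ge\exp\big(-n'e^{-t}-O(n^{-c_1})\big),\qquad\text{where }n':=n+n^{1-c_1}-c_2\nu .\]
By~\eqref{eq:int}, $K$ is returned with probability at least $(1-O(n^{-c_1}))\,k!/(n')^k$. The hypothesis forces $\nu=O(n^{1-c_1})$, so we can take $\kappa:=c_1/3$.
\end{proof}

\subsection{Counting}

The common refinement of two distinct minimum $k$-cuts $K,K'$ has more than $k$ parts. So~\eqref{eq:ks} gives
\begin{equation}\label{eq:share}
w(\pt K\cap\pt K')\le k-\frac1{k+2}.
\end{equation}
In particular, $k$ edges of weight close to $1$ lie in at most one minimum $k$-cut. The next lemma deals with fewer edges.

\begin{lemma}\label{lem:complete}
Let $W$ be a forest in $G$ with $n-r$ edges, and let $A\subseteq W$ with $|A|\le k$. Then $O(r^{k-w(A)})$ minimum $k$-cuts $K$ have $\pt K\cap W=A$.
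\end{lemma}
\begin{proof}
Contract $W\sm A$, leaving at most $r+k$ vertices. Each such $K$ is still a minimum $k$-cut. Run the process until time $t=t_0+\ln r$, ignoring the rings of $A$. By Corollary~\ref{cor:time}, the clusters are exactly the parts of $K$ with probability $\Omega(e^{-(k-w(A))t})$. These events are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that $G$ has at least $\binom nk$ minimum $k$-cuts. Then Lemma~\ref{lem:stable} applies, and gives a forest $W_0$ of plain edges. We will delete one of them and show that the rest of $G$ looks like a tree. Put $\beta:=\sqrt\theta$.

\emph{Step 1: choosing the edge.} By Lemma~\ref{lem:complete}, only $O(n^{k-2\kappa+k\theta})=O(n^{k-\kappa})$ minimum $k$-cuts contain fewer than $k$ edges of $W_0$. Call a $k$-subset of $W_0$ \emph{good} if it lies in a minimum $k$-cut. By~\eqref{eq:share}, there are at least $\binom nk-O(n^{k-\kappa})$ good subsets. Some edge $e\in W_0$ therefore lies in $(1-O(n^{-\kappa}))\binom{n-1}{k-1}$ of them. Call the other edges of these subsets \emph{partners}; there are $n-O(n^{1-\kappa})$ partners.

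Let $G^-:=G-e$, and write $w^-$ for weights in $G^-$. We claim that
\begin{equation}\label{eq:minus}
w^-(P)\ge|P|-1-O(\theta)\qquad\text{for every partition $P$ with }|P|\le k+1 .
\end{equation}
If $|P|=k+1$, merging two suitable parts gives a $k$-cut of $G$ that avoids $e$, so $w^-(P)\ge k$. Otherwise, let $v_0\cdots v_k$ be the path showing that $e=v_0v_1$ is plain. Delete $\pt P$, the edge $e$, and the non-path edges at $v_1,\dots,v_{k-1}$, which weigh $O(\theta)$. The remaining path edges are now bridges, and deleting all of them would leave at least $k$ components. Deleting at most $k-|P|$ of them therefore already does so. Hence $k\le w^-(P)+1+(k-|P|)+O(\theta)$, as claimed.

\emph{Step 2: the tree.} A \emph{unit cut} is a cut of $G^-$ of weight at most $1+\beta$. If two unit cuts crossed, the second would split one side of the first at cost at most $(1+\beta)/2$, contrary to~\eqref{eq:minus}. So the unit cuts have a tree representation $\cT$. It has at most $k$ leaves, because $k-1$ leaves avoiding the ends of $e$ would give a $k$-cut of $G$ of weight at most $(k-1)(1+\beta)<k$. Its degrees are thus at most $k$.

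By~\eqref{eq:minus}, each unit cut has weight at least $1-O(\theta)$, and any two share weight $O(\beta)$. Consider two adjacent nodes of $\cT$. An edge in the cut between them either joins their blocks or lies in another cut at one of the two nodes. So adjacent blocks are joined in $G^-$ by a \emph{bundle} of edges of weight $1-O(\beta)$. In particular no block is empty. Let the number of blocks be $n-r$.

Consider a minimum $k$-cut that contains $e$ and $k-1$ partners. Its other edges weigh $O(\theta)$, so by~\eqref{eq:minus} these partners form a spanning tree on its $k$ parts. Each partner thus lies in a cut of $G^-$ whose other edges weigh $O(\theta)$. These are distinct unit cuts, so $r=O(n^{1-\kappa})$.

\emph{Step 3: cuts that split no block.} Such a minimum $k$-cut contains at least $k-1$ of the $n-r-1$ bundles. If it contained exactly $k-1$ and avoided $e$, its edges would be covered by $k-1$ unit cuts, and its weight would be below $k$. So, counting $e$ as one more bundle, it contains $k$ bundles. By~\eqref{eq:share}, there are at most $\binom{n-r}k$ such cuts. If $r=0$, we are done.

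\emph{Step 4: cuts that split a block.} Suppose $r\ge1$. Since $\binom nk-\binom{n-r}k=\Omega(rn^{k-1})$, it suffices to show that $o(rn^{k-1})$ minimum $k$-cuts split a block. Let $W$ be the forest of edges joining adjacent singleton blocks. It has $n-O(r)$ edges, each of weight $1-O(\beta)$. For $e'\in W$, let $B_{e'}$ be the corresponding unit cut. All but $O(n^{1-\kappa})$ unit cuts consist of a partner and further weight $O(\theta)$. So all but $O(n^{1-\kappa})$ edges $e'\in W$ satisfy $w(e')\ge1-\theta$ and $w^-(B_{e'})\le1+O(\theta)$. Call these edges \emph{typical}.

Let $K$ be a minimum $k$-cut that splits a block, and let $A\subseteq\pt K\cap W$. The cuts $B_{e'}$ with $e'\in A$ divide $V$ into $|A|+1$ regions, on which $A$ is a spanning tree. Take the region containing the split block, and divide it in two along a part of $K$ that meets the block. The tree $A$ then falls into two components. They define a cut of $G^-$ that splits the block and has weight at most
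\[ k-w(A)+\sum_{e'\in A}\big(w^-(B_{e'})-w(e')\big).\]
This is $O(\beta)$ if $|A|=k$, and at most $1+O(\theta)$ if $A$ consists of $k-1$ typical edges. Either way we would have a unit cut that splits a block, which is impossible.

So $\pt K\cap W$ has at most $k-2$ edges, or has $k-1$ edges that are not all typical. By Lemma~\ref{lem:complete}, the number of such $K$ is at most
\[ n^{O(\beta)}\cdot O\big(n^{k-2}r^2+n^{k-1-\kappa}r\big)=O\big(rn^{k-1-\kappa+O(\beta)}\big).\]
Since $\kappa$ does not depend on $\theta$, this is $o(rn^{k-1})$ when $\theta$ is small enough.
\end{proof}

\appendix
\section{Omitted Proofs}

\begin{proof}[Proof of Claim~\ref{clm:sum}]
Let $\Sigma:=\sum_jE_j/j^2$. We have $\E e^{\Sigma/2}=\prod_j(1-\frac1{2j^2})^{-1}\le e^{\pi^2/6}<6$. For $x\ge5$, Markov's inequality gives
\[ \Pr[\Sigma\le x]\ge1-6e^{-x/2}\ge\exp(-12e^{-x/2})\ge\exp(-12\psi(x/2)).\]

For $x<5$, let $m:=\lceil4/x\rceil=O(\psi(x/2))$. The terms with $j>m$ have total mean at most $1/m\le x/4$, so they sum to at most $x/2$ with probability at least $\frac12$. A term with $j\le m$ is at most $2/m^2$ with probability $1-e^{-2j^2/m^2}\ge j^2/(2m^2)$. If all these independent events occur, then $\Sigma\le x/2+2/m\le x$. Hence
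\[ \Pr[\Sigma\le x]\ge\frac12\cdot2^{-m}\Big(\frac{m!}{m^m}\Big)^2\ge\frac12(2e^2)^{-m}.\qedhere\]
\end{proof}

\end{document}
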